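\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\U}{\mathrm U}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Hom}{Hom}

\title{Chiral algebras from M5-branes on ALE spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every simply-laced $G$ and every ALE space of type $D$ or $E$, we construct a simple
vertex operator algebra whose central charge is the equivariant integral of the anomaly
eight-form of the 6d $\mathcal N=(0,2)$ theory of type $G$. This carries the relation
between M5-branes and Toda central charges over to four-manifolds which are not toric.
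We compute the character, and prove that for $N$ M5-branes the algebra contains
Nakajima's affine algebra at level $N$.
\end{abstract}

\section{Introduction}

The six-dimensional $\mathcal N=(0,2)$ theory on a four-manifold $X$ gives a
two-dimensional theory, whose chiral algebra is expected to control the partition
functions of $\mathcal N=2$ gauge theories on $X$ \cite{AGT}. It was found in
\cite{ABT} that the anomaly eight-form predicts the central charge
\begin{equation}
c(X)=\chi(X)\,r+\bigl(P_1(X)+2\chi(X)\bigr)B . \label{anomaly}
\end{equation}
Here $\chi$ and $P_1$ are the integrals of the Euler and first Pontryagin classes, taken
equivariantly when $X$ is not compact. For the theory of type $G=A,D,E$, $r$ is the rank
and $B$ is the dimension times the Coxeter number. For $N$ M5-branes with their center of
mass, $r=N$ and $B=N^3-N$. On $\mathbb R^4$ one obtains the central charge of the Toda
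theory.

The match was later extended to $\bC^2/\bZ_m$, where a coset takes the place of the
W-algebra \cite{BF,NT,BBFLT}, and to other toric singularities \cite{BMTY}; see also
\cite{BBG}. For toric $X$ one expects a W-algebra at each fixed point, glued to its
neighbors by degenerate fields \cite{FG,CdMR}. For the blow-up this was proved in
\cite{ACF}. These constructions all use an action of $\U(1)^2$, which the ALE spaces of
type $D$ and $E$ do not have. Those spaces were left as an open case at the end of
\cite{NT}. Partition functions on them have since been studied \cite{CL}, but to our
knowledge no chiral algebra has been constructed.

One $\U(1)$ does survive, the scalar multiplication of $\bC^2$. It is enough to define
\eqref{anomaly}, and for the resolution of $\bC^2/\Gamma$ with $n$ exceptional spheres an
elementary computation gives
\begin{equation}
c=(n+1)\,r+\frac{4B}{|\Gamma|} . \label{cALE}
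\end{equation}
The difficulty is to find the algebra. The $\U(1)$ fixes the whole sphere at the
trivalent node, and three chains must be attached to it, whereas the toric rule only glues
in pairs.

We solve this problem for any star-shaped configuration $X$ of $(-2)$-spheres and any
$G$. We construct a simple conformal vertex algebra $\cV$, given in \eqref{def}, and
prove the following.
\begin{itemize}
\item[(i)] Its central charge is $c(X)$.
\item[(ii)] The central node and any one arm give a subalgebra, which is the known coset
for the corresponding space of type $A$.
\item[(iii)] If $X$ is an ALE space, $\cV$ is a vertex operator algebra of CFT type, with
the character \eqref{character}.
\item[(iv)] For $N$ M5-branes on the ALE space of type $\Gamma$, $\cV$ contains the simple
affine algebra of type $\Gamma$ at level $N$, as one expects from \cite{Nakajima}.
\end{itemize}
The idea is that a current algebra one unit away from the critical level can be traded
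for a global symmetry $G$. Any number of arms can then be joined by taking invariants.
The appendix treats central curves of other genera and degrees.

\section{Computation}

\paragraph{The anomaly.}
Let $X$ be the minimal resolution of the cotangent bundle of a sphere with orbifold points
of orders $m_1,\dots,m_k\ge2$. Its compact curves are $(-2)$-spheres. They form a star,
with one central node and arms of $m_j-1$ nodes, so that $n=1+\sum_j(m_j-1)$. The ALE
spaces of type $D$ and $E$ are listed in Table~\ref{data}.

\begin{table}[ht]
\[
\begin{array}{c|ccc}
\Gamma & (m_1,m_2,m_3) & |\Gamma| & P_1+2\chi\\ \hline
D_n & (2,2,n-2) & 4(n-2) & 1/(n-2)\\
E_6 & (2,3,3) & 24 & 1/6\\
E_7 & (2,3,4) & 48 & 1/12\\
E_8 & (2,3,5) & 120 & 1/30
\end{array}
\]
\caption{The non-toric ALE spaces. In each case $P_1+2\chi=4/|\Gamma|$.\label{data}}
\end{table}

Let $\U(1)$ rotate the cotangent fibers, with parameter $\epsilon$. We localize
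$p_1+2e=c_1^2$. A fixed curve of genus $g$, with tangent class $t$ and normal class $x$ of
degree $-p$, contributes $2-2g$ to $\chi$ and
\begin{equation}
\int\frac{(t+\epsilon+x)^2}{\epsilon+x}=2(2-2g)-p \label{curve}
\end{equation}
to $P_1+2\chi$. The central sphere is such a curve, with $g=0$ and $p=2$. An arm of order
$m$ has isolated fixed points with weights $(-s\epsilon,(s+1)\epsilon)$, for
$s=1,\dots,m-1$. Each contributes $1$ to $\chi$ and $-1/s(s+1)$ to $P_1+2\chi$. Therefore
\begin{equation}
c(X)=2r+2B+\sum_{j=1}^k\Bigl[(m_j-1)\,r-\Bigl(1-\frac1{m_j}\Bigr)B\Bigr], \label{cX}
\end{equation}
which reduces to \eqref{cALE} in the cases of the table. A single arm of order $m$ gives
the $A_m$ space, and \eqref{cX} is then the central charge of \cite{NT} at
$\epsilon_1=m\epsilon_2$.

\paragraph{Currents next to the critical level.}
From now on $G$ is a complex adjoint group of type $A,D,E$, or $\GL_N$. Let $\g$ be its
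Lie algebra, $d$ its dimension and $\rho$ the Weyl vector. Roots have norm $2$, so
$B=12(\rho,\rho)$. Let $\Lambda$ be the root lattice, or $\bZ^N$ for $\GL_N$, and let
$\Lambda_+$ be its dominant part. For $\mu\in\Lambda_+$ we write $E_\mu$ for the
irreducible representation, $\chi_\mu$ for its character, $\mu^*$ for the dual highest
weight, and $\Delta_\mu=(\mu,\mu+2\rho)/2$.

Let $V^\kappa$ be the universal affine vertex algebra whose level is the critical one plus
$\kappa(\ ,\ )$. Let $V^\kappa_\mu$ be the Weyl module induced from $E_\mu$. For
$\kappa\ne0$ its lowest conformal weight is $\Delta_\mu/\kappa$, and
\begin{equation}
c(V^\kappa)=d-B/\kappa . \label{sugawara}
\end{equation}
For $\kappa<0$ the algebra $V^\kappa$ is simple, since a primary field cannot have
positive weight. Let $L$ be the lattice vertex algebra of $\Lambda$. It has central charge
$r$ and currents of level one, so $V^\kappa\otimes L$ contains diagonal currents at
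$\kappa+1$.

For $\GL_N$, $L$ consists of $N$ complex fermions. We then give a vector of weight $\mu$
the parity $(\mu,\mu)\bmod2$, and leave the Koszul signs implicit. A conformal vertex
algebra has diagonalizable $L_0$. It is of CFT type if its weight spaces are
finite-dimensional, its weights are non-negative, and only the vacuum has weight zero.

\medskip\noindent\textbf{Lemma 1.}
\emph{For $\kappa=\pm1$ all Weyl modules are simple. Every smooth module on which $\g[t]$
integrates to $G[[t]]$ is a direct sum of Weyl modules.}

\medskip
We follow Jantzen's method \cite{Jantzen}. Graded by depth, $V^\kappa_\mu$ has the
character $\chi_\mu/\mathcal D$, where
$\mathcal D=\prod_{a\ge1}\prod_\alpha(1-q^ae^\alpha)$ and $\alpha$ runs over the $d$
weights of $\g$. The contravariant form pairs monomials in the currents of lengths $\ell$
and $\ell'$ to a polynomial in $\kappa$ of degree at most $\min(\ell,\ell')$. For
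$\ell=\ell'$ the coefficient of $\kappa^\ell$ is the non-degenerate form of free bosons.
So the degree of the determinant on a weight space is the total length of its
Poincar\'e--Birkhoff--Witt monomials. The generating function of these degrees is
\begin{equation}
\frac{\chi_\mu}{\mathcal D}\sum_\alpha\sum_{a,b\ge1}q^{ab}e^{b\alpha}
=\sum_\alpha\sum_{a,b\ge1}\frac{q^{ab}\chi_{\mu+b\alpha}}{\mathcal D}, \label{degree}
\end{equation}
where $\chi$ is extended to all weights by Weyl's formula.

The degree is the sum of the orders of vanishing at all points $\kappa_0$. The orders at
$\kappa_0$ are counted by the characters of the Jantzen filtration, which consists of
proper submodules of $V^{\kappa_0}_\mu$. By the Sugawara construction, such a character is
a combination of terms $q^\ell\chi_\nu/\mathcal D$ with $\ell\ge1$ and
$\Delta_\nu-\Delta_\mu=\kappa_0\ell$. Since $(\nu,\ell)$ determines $\kappa_0$, the orders
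at $\kappa_0$ are given by the terms of \eqref{degree} which obey this condition.

For $\kappa_0=\pm1$ these are the terms where $\alpha$ is a root and
$(\mu+\rho,\alpha)=\pm a-b$. The involution $(\alpha,a,b)\mapsto(\mp\alpha,b,a)$ preserves
this set. It reflects $\mu+\rho+b\alpha$ in $\alpha$, and so changes the sign of the term.
The sum vanishes, and $V^{\pm1}_\mu$ is simple.

An extension $0\to V^\kappa_\nu\to M\to V^\kappa_\mu\to0$ splits if
$\Delta_\mu/\kappa\le\Delta_\nu/\kappa$, because the top of the quotient lifts to primary
vectors. Otherwise we apply this to the contragredient. A finitely generated module as in
the lemma is a quotient of one with a finite filtration by Weyl modules, so the second
statement follows.

\paragraph{Trading a subalgebra for a symmetry.}
The next lemma undoes the operation of taking $G$-invariants. It is close to the mirror
constructions of \cite{McRae,CKM}; we give a direct proof which does not assume a tensor
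category. For a module $M$ over an algebra $U$ of CFT type, let $\overline M$ be the
quotient of $M$ by the span of all $x_{(-1)}v$, with $v\in M$ and $x\in U$ of positive
weight.

\medskip\noindent\textbf{Lemma 2.}
\emph{Let $R=\bigoplus_{\mu\in\Lambda_+}U_\mu\otimes E_\mu^*$ be a simple conformal vertex
algebra on which $G$ acts by automorphisms. Suppose that $U=U_0$ contains the conformal
vector and is of CFT type, and that the $U_\mu$ are pairwise non-isomorphic simple ordinary
$U$-modules with $\dim\overline{U_\mu}=\dim E_\mu$.}

\emph{Let $A\supset U$ be a conformal vertex algebra such that the difference of the two
conformal vectors commutes with $U$, and $A=\bigoplus_\mu A_\mu\otimes U_\mu$ as a
$U$-module. Then $\tilde A=\bigoplus_\mu A_\mu\otimes E_\mu$ is a conformal vertex algebra
with an action of $G$, and}
\begin{equation}
A\cong(\tilde A\otimes R)^G,\qquad c(\tilde A)=c(A)-c(U). \label{ungauge}
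\end{equation}
\emph{If $A$ is simple, $\tilde A$ has no non-zero proper $G$-stable ideal.}

\medskip
The proof has four steps.

\emph{Step 1.} For distinct non-zero numbers $z,w$, the map
$x\otimes y\otimes t\mapsto Y(x,z)Y(y,w)t$ from $R^{\otimes3}$ to the completion of $R$,
defined by rational continuation, is injective; compare \cite{Li}. Take a tensor in the
kernel and insert one more field $Y(v,\zeta)$. Each matrix element is a rational function
of $\zeta$ whose expansion at infinity vanishes, so it is zero. Expanding around
$\zeta=z,w,0$ shows that the kernel is stable under the modes of $R$ acting on any one
factor. Now $R^{\otimes3}$ is a simple module, since $R$ is simple and of countable
dimension. The kernel does not contain the vacuum, so it vanishes.

\emph{Step 2.} By equivariance the product of $R$ has the form
\begin{equation}
Y(u\otimes e,z)(v\otimes e')=\sum_{\lambda,i}\cY_i(u,z)v\otimes\phi_i(e\otimes e').
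\end{equation}
Here the $\phi_i$ are a basis of $\Hom_G(E_\mu^*\otimes E_\nu^*,E_\lambda^*)$, and the
$\cY_i$ are intertwining operators from $U_\mu\times U_\nu$ to $U_\lambda$. A linear
relation among the $\cY_i$ would give a non-zero tensor whose product vanishes,
contradicting Step 1.

To see that the $\cY_i$ span all intertwining operators, we use the bound of
\cite{Nahm}. Let $\cY$ be one from $U_\mu\times U_\nu$ to a finite sum $M$ of modules
$U_\lambda$, whose coefficients span $M$. Let $\theta\in\overline M{}^*$. The Jacobi
identity expresses $\theta(\cY(x_{(-1)}u,z)v)$ and $\theta(\cY(u,z)x_{(-1)}v)$ through
terms of lower total weight. So the bilinear form $\theta(\cY(u,1)v)$ is determined by its
values on homogeneous representatives of $\overline{U_\mu}$ and $\overline{U_\nu}$. This
form determines $\theta$, because $L_{-1}$ generates the derivatives in $z$. Hence
$\dim\overline M\le\dim E_\mu\dim E_\nu$. If we combine $N_\lambda$ independent operators
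for each $\lambda$, their coefficients span $\bigoplus U_\lambda^{N_\lambda}$ by Schur's
lemma. Thus $\sum_\lambda N_\lambda\dim E_\lambda\le\dim E_\mu\dim E_\nu$, and the $\cY_i$
already saturate this bound.

\emph{Step 3.} Take homogeneous $a\in A_\mu$, $b\in A_\nu$ and a homogeneous functional $f$
on $A_\lambda$. The map $(u,v)\mapsto(f\otimes1)Y(a\otimes u,z)(b\otimes v)$ obeys the
Jacobi identity for $U$. After removing the power of $z$ fixed by the weights of $a,b,f$,
it is an intertwining operator. By Step 2 the product of $A$ is therefore
\begin{equation}
Y(a\otimes u,z)(b\otimes v)=\sum_{\lambda,i}Y_i(a,z)b\otimes\cY_i(u,z)v .
\end{equation}
Finitely many matrix elements separate the $\cY_i$, so $Y_i(a,z)b\in A_\lambda((z))$. Let
$\psi_i\in\Hom_G(E_\mu\otimes E_\nu,E_\lambda)$ be the basis dual to $\phi_i$, and define
the product of $\tilde A$ by
\begin{equation}
Y(a\otimes e,z)(b\otimes e')=\sum_{\lambda,i}Y_i(a,z)b\otimes\psi_i(e\otimes e').
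\end{equation}
It is equivariant, and the product it induces on $(\tilde A\otimes R)^G=A$ is the original
one. When $\mu=0$ or $\nu=0$ there is a single $\cY_i$, given by the action of $U$. This
yields the vacuum axioms, and shows that the difference of the conformal vectors is a
conformal vector of $\tilde A$.

\emph{Step 4.} It remains to prove the Jacobi identity. Put
$\mathcal O=\bC[z^{\pm1},w^{\pm1},(z-w)^{-1}]$. We must show that
\begin{equation}
Y(a,z)Y(b,w)c,\qquad Y(b,w)Y(a,z)c,\qquad Y(Y(a,z-w)b,w)c \label{three}
\end{equation}
are the three expansions of one element of
$\tilde A[[z,w]][z^{-1},w^{-1},(z-w)^{-1}]$ \cite{FBZ}. Let $a,b,c$ run over bases of three
irreducible $G$-submodules of $\tilde A$, and label the triples by $I$. Call the series
\eqref{three} $s^{(1)}_I,s^{(2)}_I,s^{(3)}_I$. Choose copies of the dual representations in
$R$, with the dual bases, and let $P^I(z,w)$ be the corresponding triple products in $R$.
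Contracting the bases gives three elements of $A$. As $A$ is a vertex algebra, the series
$\sum_Is^{(l)}_I\otimes P^I$, $l=1,2,3$, are expansions of one element $\Phi$.

For a homogeneous functional $\theta$ on $R$ we have $\theta(P^I)\in\mathcal O$. By Step 1
the vectors $(\theta(P^I))_I$ have full rank at every point $(z,w)$. By the Nullstellensatz
they generate the free $\mathcal O$-module with basis $I$. So each $s^{(l)}_I$ is the
expansion of an $\mathcal O$-linear combination of the $(1\otimes\theta)\Phi$, and the
combination does not depend on $l$. This is the Jacobi identity.

Finally, a non-zero proper $G$-stable ideal $\mathcal I$ of $\tilde A$ gives the non-zero
proper ideal $(\mathcal I\otimes R)^G$ of $A$. This proves the lemma.

\paragraph{The junction.}
We first apply Lemma 2 with $R=L$. Let $H$ be the principal Drinfeld--Sokolov reduction,
and put $W=H(V^1)$ and $T_\mu=H(V^1_\mu)$. Define
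\begin{equation}
K(\lambda,\mu)=\sum_w\det(w)\,q^{|\lambda+\rho-w(\mu+\rho)|^2/2},\qquad
\varphi=\prod_{a\ge1}(1-q^a),
\end{equation}
where $w$ runs over the Weyl group. Weyl's formula gives
\begin{equation}
\chi_\mu\,\ch L=\varphi^{-r}\sum_{\lambda\in\Lambda_+}K(\lambda,\mu)\,\chi_\lambda .
\label{branch}
\end{equation}
We use the following known facts.
\begin{itemize}
\item[(a)] The Miura map embeds $W$ in the Heisenberg algebra, inside the kernel of the
screening operators. The module $T_\mu$ has the character $K(\mu,0)/\varphi^r$, and $W$
acts on its top vector as on the Fock vector $e^\mu$ \cite{FKW,FBZ,AF}.\footnote{The
statements about screenings and top vectors are closed conditions in $\kappa$, so they pass
from generic $\kappa$ to $\kappa=1$.}
\item[(b)] For a module $M$ as in Lemma 1, the $C_2$-quotient of $H(M)$ is the restriction
of that of $M$ to the Kostant slice \cite{Ar1}. The $C_2$-quotient of $V^1_\mu$ is
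$\bC[\g^*]\otimes E_\mu$, so $\dim\overline{T_\mu}=\dim E_\mu$.
\item[(c)] The multiplicity spaces of $G$ in $L$ are pairwise non-isomorphic simple
$L^G$-modules \cite{DLM,FKRW}.
\item[(d)] The algebra $D$ of chiral differential operators on $G$, with currents at
$\kappa=1$ and $\kappa=-1$, is simple and conformal. So is its reduction $H(D)$ with
respect to the first currents \cite{Ar2}.
\end{itemize}

At $\kappa=1$ the screening operators are the lowering generators of $\g$ acting on $L$.
Hence $W\subset L^G$, and the two agree because \eqref{branch} gives them the same
character. The multiplicity space of $E_\mu$ in $L$ is simple, has the top vector $e^\mu$,
and has the character of $T_\mu$. It is therefore $T_\mu$. After twisting the action of $G$
by the Chevalley involution, $L=\bigoplus T_\mu\otimes E_\mu^*$ satisfies the assumptions
on $R$ in Lemma 2.

The weight-zero part of $D$ is the ring of functions on $G$. By Lemma 1 it generates
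$\bigoplus V^1_\mu\otimes V^{-1}_{\mu^*}$, which exhausts the character of $D$. Thus
$H(D)=\bigoplus T_\mu\otimes V^{-1}_{\mu^*}$. Lemma 2 with $A=H(D)$ now shows that
\begin{equation}
R_-=\bigoplus_{\mu\in\Lambda_+}V^{-1}_\mu\otimes E_\mu^* \label{junction}
\end{equation}
is a conformal vertex algebra. It has the form expected of the S-duality kernels of
\cite{CG} when one of the two levels goes to infinity.

By Lemma 1, an ideal of $R_-$ is the sum of its components in \eqref{junction}, and a
proper ideal has no component with $\mu=0$. So the sum of all proper ideals is proper. It
is also $G$-stable, and therefore zero. Hence $R_-$ is simple. Since
$\overline{V^{-1}_\mu}=E_\mu$, it can itself serve as $R$ in Lemma 2.

\paragraph{The algebra and its central charge.}
For an arm of order $m$, take the simple algebra $V^{-m}\otimes L^{\otimes(m-1)}$. Its
diagonal currents are at $\kappa=-1$. Lemmas 1 and 2 give a conformal vertex algebra
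$F_m=\bigoplus F_{m,\mu}\otimes E_\mu$ with
\begin{equation}
(R_-\otimes F_m)^G\cong V^{-m}\otimes L^{\otimes(m-1)},\qquad
c(F_m)=(m-1)\,r-\Bigl(1-\frac1m\Bigr)B . \label{arm}
\end{equation}
The weights of $F_{m,\mu}$ are at least $\Delta_\mu$, so $F_m$ is of CFT type. Its proper
ideals lie in positive weight, and the argument used for $R_-$ shows that it is simple.

We join the arms, add two copies of $L$, and take the commutant of the diagonal currents,
which are then at $\kappa=1$:
\begin{equation}
S=\bigl(R_-\otimes F_{m_1}\otimes\dots\otimes F_{m_k}\bigr)^G,\qquad
\cV=\Com\bigl(V^1,\;S\otimes L\otimes L\bigr). \label{def}
\end{equation}
Both steps preserve simplicity. Indeed, $G$ and $V^1$ act completely reducibly. So an ideal
$\mathcal I$ of the invariants generates an ideal of the whole algebra whose invariant part
is again $\mathcal I$. Hence $\cV$ is simple. From \eqref{sugawara} and \eqref{arm},
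\begin{equation}
c(\cV)=c(V^{-1})+2r-c(V^1)+\sum_jc(F_{m_j})=2r+2B+\sum_jc(F_{m_j}).
\end{equation}
This is \eqref{cX}, which proves (i). The match holds for each fixed point separately: the
coset of $V^{-s-1}\otimes L$ by $V^{-s}$ gives a Virasoro vector in $F_m^G\subset\cV$ with
the Toda central charge $r-B/s(s+1)$.

If we put all arms but one in the vacuum, \eqref{arm} gives the subalgebra
\begin{equation}
\Com\bigl(V^1,\;V^{-m}\otimes L^{\otimes(m+1)}\bigr)\subset\cV . \label{typeA}
\end{equation}
This is the diagonal coset associated with $\bC^2/\bZ_{m+1}$ \cite{NT,BBFLT}, at
$\epsilon_1=m\epsilon_2$, which proves (ii).

\paragraph{The character.}
Now let $X$ be an ALE space, so that the Cartan matrix $C_{ij}$ of the graph is positive
definite. The denominator $\mathcal D$ does not depend on the level. We can therefore apply
\eqref{branch} to one copy of $L$ at a time, and use Lemma 1 only at the end:
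\begin{align}
\ch F_{m,\lambda_1}&=q^{\Delta_{\lambda_1}}\varphi^{-(m-1)r}
\sum_{\lambda_2,\dots,\lambda_{m-1}}K(\lambda_1,\lambda_2)\cdots K(\lambda_{m-1},0),\\
\ch\Hom(V^1,V^{-1}_\mu\otimes L\otimes L)&=q^{-\Delta_\mu}\varphi^{-2r}
\sum_{\lambda_0}K(0,\lambda_0)K(\lambda_0,\mu).
\end{align}
Weyl's formula also gives
\begin{equation}
K(\lambda,\mu)=q^{\Delta_\mu}K(\lambda,0)\,\chi_\mu(q^{-\lambda-\rho}). \label{ratio}
\end{equation}
The multiplicity space of $V^{-1}_\mu$ in $S$ is
$\Hom_G(E_\mu,\bigotimes_jF_{m_j})$. Since characters are multiplicative, the sum over
$\mu$ factorizes:
\begin{equation}
\ch\cV=\varphi^{-2r}\sum_{\lambda_0}K(\lambda_0,0)^2\prod_{j=1}^k\;\sum_{\lambda_1}
\chi_{\lambda_1}(q^{-\lambda_0-\rho})\,\ch F_{m_j,\lambda_1}.
\end{equation}
Using \eqref{ratio} once more, we obtain a sum over one weight $\lambda_i\in\Lambda_+$ for
each node,
\begin{equation}
\ch\cV=\frac1{\varphi^{(n+1)r}}\sum_{\{\lambda_i\}}\;\prod_{\text{edges }ij}
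K(\lambda_i,\lambda_j)\prod_{\text{nodes }i}K(\lambda_i,0)^{2-\deg i}. \label{character}
\end{equation}
For a linear graph this is the toric gluing formula \cite{FG}, familiar from $q$-deformed
Yang--Mills theory \cite{GSST}. The trivalent node contributes $1/K(\lambda_0,0)$.

We have $K(\lambda,\mu)=q^{|\lambda-\mu|^2/2}(1+O(q))$, with integer powers in the
brackets. So the term labeled by $\{\lambda_i\}$ begins at the power
\begin{equation}
\frac12\sum_{i,j}C_{ij}(\lambda_i,\lambda_j). \label{bound}
\end{equation}
The same lower bound holds before the sum over $\mu$, because $\mu$ is at most the sum of
the $\lambda_1$ in the dominance order. The form \eqref{bound} is integer-valued and
positive definite. Hence finitely many terms contribute to each power of $q$, which
justifies the rearrangement, and only the vacuum has weight zero. For $\GL_N$, $\cV$ is
even because it is neutral. This proves (iii).

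\paragraph{M5-branes.}
As a test of the junction, take $G=\GL_N$. Number the copies of $L$ in \eqref{typeA} by
$s=-1,0,\dots,m-1$, where $s=-1,0$ are the two copies in \eqref{def}. The fermion bilinears
$J_{st}=\psi^\dagger_s\cdot\psi_t$ generate $\widehat{\mathfrak{gl}}_{m+1}$ at level $N$,
and the traceless ones commute with $V^1$. So each node $i$ carries an $\mathfrak{sl}_2$
triple $(e_i,f_i,H_i)$ of currents in $\cV$. At the $s$-th node of an arm
$H=J_{ss}-J_{s-1,s-1}$. The central triple, with $s=0$, is shared by all arms. We have to
show that the triples on different arms fit together.

Let $|\lambda|$ be the sum of the entries of $\lambda$. The factor $K(\lambda,\mu)$ counts
states of $L$ with charge $|\lambda|-|\mu|$. Thus the copy $s\ge1$ has charge
$|\lambda_s|-|\lambda_{s+1}|$, where $\lambda_m=0$. The copies $0$ and $-1$ have charges
$|\lambda_0|-|\mu|$ and $-|\lambda_0|$, where $|\mu|$ is the sum of $|\lambda_1|$ over the
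arms.

Only the first node of an arm needs care. If $J$ is the $\U(1)$ current of $V^{-1}$, then
$J_{11}+J$ commutes with $V^{-1}$. It therefore belongs to $F_m^G$, and acts on its own arm
by $2|\lambda_1|-|\lambda_2|$, while $J$ acts on $S$ by $|\mu|$. So $J_{11}-J_{00}$ acts by
$2|\lambda_1|-|\lambda_2|-|\lambda_0|$. At every node, then, $H_i$ acts by
$\sum_jC_{ij}|\lambda_j|$.

In other words, the term $\{\lambda_i\}$ of \eqref{character} has the charge
$\sum_i|\lambda_i|\alpha_i$, where the $\alpha_i$ are the simple roots of $\Gamma$. The
currents $e_i$ and $f_i$ lie in \eqref{typeA}, where the labels on the other arms vanish,
so they have charges $\pm\alpha_i$. Put $\beta_a=\sum_i\lambda_{i,a}\alpha_i$ for
$a=1,\dots,N$. The charge is $\sum_a\beta_a$, and \eqref{bound} equals
$\frac12\sum_a|\beta_a|^2$. Hence the charge of any field of weight one is zero or a root.

It follows that $[e_i,f_j]=0$ and $(\mathrm{ad}\,e_i)^{1-C_{ij}}e_j=0$ for $i\ne j$, and
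likewise for the $f_i$. By Serre's theorem the triples generate the Lie algebra of type
$\Gamma$. The central triple fixes the level to be $N$. It also obeys $e(z)^{N+1}=0$, so
the currents generate the simple affine algebra. This proves (iv).

\section{Discussion}

We close with two remarks. First, (i)--(iv) are statements about a vertex algebra. That
$\cV$ is the chiral algebra of the six-dimensional theory on $X$ is a proposal, which they
support. We have not compared its conformal blocks with instanton partition functions. Nor
have we shown that a linear graph with an interior node as its center gives back the
diagonal coset. With two arms of orders $m$ and $m'$, the central charge is that of
\cite{NT} at $\epsilon_1/\epsilon_2=m/m'$, and the character \eqref{character} does not
depend on the choice of center.

Second, it was suggested in \cite{NT} that the theory on $\bC^2/\Gamma$ contains a rational
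theory of parafermions associated with the pair $(\Gamma,G)$. For $N$ M5-branes this follows
from (iv), by taking the commutant of the Cartan currents in the affine algebra. The
commutant of the whole affine algebra in $\cV$ is then the analogue of the para-Toda
algebra, together with the center of mass. For two M5-branes on the $E_8$ space, for
example, the central charge $91/5$ splits as $31/2+27/10$. It would be interesting to find
such a splitting of $\cV$ when neither $G$ nor $\Gamma$ is of type $A$.

\appendix
\section{Central charges for curves of arbitrary genus}

Let us replace the central sphere by a curve of genus $g$ and self-intersection $-p$, with
$p\ge1$, keeping the same arms. By \eqref{curve} the anomaly predicts
\begin{equation}
c(X)=(2-2g)(r+2B)-pB+\sum_jc(F_{m_j}). \label{cgp}
\end{equation}

Take $G$ simple. Let $\mathcal A$ be the chiral algebra of class $\mathcal S$ for genus $g$
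and $p$ full punctures \cite{BPRvR}, restricted to weights in the root lattice. It has $p$
commuting sets of currents at $\kappa=0$, each integrating to $G[[t]]$, and
\begin{equation}
c(\mathcal A)=(2-2g)(r+2B)+p\,(d-r-2B).
\end{equation}
For $g=0$ it was constructed in \cite{Ar2}. For $g>0$ it is defined by BRST gluing, and we
take it as given.

Lemma 2 with $A=D$ and $R=R_-$ gives an algebra $R_+=\bigoplus V^1_\mu\otimes E_\mu^*$,
which is simple for the same reason as $R_-$. Now $\mathcal A\otimes L^{\otimes p}$ contains
$p$ copies of $V^1$. Take the commutant of $p-1$ of them, and apply Lemma 2 with $R=R_+$ to
the last one. The result is a conformal vertex algebra $M$ with an action of $G$, and
\begin{equation}
c(M)=c(\mathcal A)+p\,(r-d+B)=(2-2g)(r+2B)-pB .
\end{equation}
Therefore $(M\otimes F_{m_1}\otimes\dots\otimes F_{m_k})^G$ has exactly the central charge
\eqref{cgp}.

For $p=0$ and no arms, \eqref{cgp} is $-12$ times the four-dimensional central charge
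$(g-1)(r+2B)/6$ found in the appendix of \cite{ABT}. This is the value expected of the
chiral algebra of class $\mathcal S$ without punctures \cite{BPRvR}.

\end{document}
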